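\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,{\rm d}}

\title[Variational estimates along thin subsets of primes]
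{A short proof of the variational estimates along thin subsets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Trojan's $r$-variational inequalities for polynomial ergodic averages and truncated
Hilbert transforms along the primes $p$ satisfying $\{\pm\varphi_1(p)\} < \psi(p)$. It covers all $r>2$, all
$L^s$ with $1<s<\infty$, and a somewhat larger family of sets than the original proof.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be an invertible measure preserving transformation of a $\sigma$-finite measure space
$(X,\mathcal{B},\nu)$, and write $T^n f=f\circ T^n$. Let $P$ be a polynomial of degree $d\ge 1$ with integer
coefficients and $P(0)=0$. For a subset $\bfP$ of the set $\PP$ of primes, put $\bfP_N=\bfP\cap[1,N]$. This note
concerns the averages and the truncated Hilbert transforms
\[
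	\scrA_N f=\frac{1}{|\bfP_N|}\sum_{p\in\bfP_N}T^{P(p)}f,
	\qquad
	\scrH_N f=\sum_{p\in\bfP_N}\frac{\omega(p)}{p}\big(T^{P(p)}f-T^{P(-p)}f\big),
\]
where $\bfP$ has density zero in $\PP$ and the weight $\omega$ compensates for its sparseness. The model case is
the set of Piatetski-Shapiro primes $\lfloor n^c\rfloor$ with $c>1$ close to $1$.

Pointwise ergodic theorems along all primes begin with Bourgain \cite{bou}, Wierdl \cite{wrl} and Nair \cite{na}.
Variational inequalities for $P(n)=n$ are due to Zorin-Kranich \cite{zk} and to Mirek, Trojan and Zorin-Kranich
\cite{mtz}, and for general $P$ to Trojan \cite{tr1}. Mirek \cite{m} obtained the first maximal and pointwise
theorems along thin sets of primes, by comparing $\bfP$ with $\PP$. Trojan \cite{tr} used the same comparison to
prove variational inequalities for $\scrA_N$ and $\scrH_N$, and our purpose is to simplify his proof. The
underlying exponential sums over Piatetski-Shapiro primes were studied by Balog and Friedlander \cite{bf} and by
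Akbal and G\"ulo\u{g}lu \cite{ag}. Recently Mousavi \cite{mo} applied such an estimate, for arbitrary polynomial
phases and $c$ sufficiently close to $1$, to multiple ergodic averages. He derives it from a theorem of Shao and Sun
on nilsequences.

We now describe the sets considered in \cite{tr}.
\begin{definition}
For $c\in[1,2)$, the class $\calR_c$ consists of the increasing convex functions $h:[1,\infty)\to[1,\infty)$ that
can be written as
\[
	h(x)=x^c\exp\Big(\int_1^x\frac{\eta(t)}{t}\ud t\Big)
\]
with $\eta$ real, smooth, and such that $x^n\eta^{(n)}(x)\to0$ as $x\to\infty$ for all $n\ge0$. When $c=1$ we also
require that $h(x)/x\to\infty$, that $\eta$ be positive and decreasing, that
$\eta(x)\gtrsim_\epsilon x^{-\epsilon}$ for all $\epsilon>0$, and that $x^n\eta^{(n)}(x)=o(\eta(x))$ for all
$n\ge1$.
\end{definition}
For $i=1,2$ take $h_i\in\calR_{c_i}$, denote its inverse by $\varphi_i$, and put $\gamma_i=1/c_i\in(\frac12,1]$.
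Suppose that $\psi:[1,\infty)\to(0,\frac12]$ satisfies
\begin{equation}
	\label{eq:psi}
	\lim_{x\to\infty}\frac{\psi^{(k)}(x)}{\varphi_2^{(k+1)}(x)}=1,\qquad 0\le k\le d+2.
\end{equation}
The sets and the weight are
\[
	\bfP_\pm=\big\{p\in\PP:\{\pm\varphi_1(p)\}<\psi(p)\big\},\qquad \omega(x)=\frac{\log x}{\psi(x)}.
\]
Let
\[
	(A,B)=
	\begin{cases}
		(2^d,\,2^d) & \text{if } d\le9,\\
		\big(d(d+1),\,\frac12d(d+1)^2\big) & \text{if } d\ge10.
	\end{cases}
\]
Our standing assumption is
\begin{equation}
	\label{eq:hyp}
	1-\gamma_2<\beta,\qquad\text{where}\qquad
	\beta=\min\Big\{\frac1{14},\ \frac1{4A},\ \frac{\gamma_1}{2B+2}\Big\}.
\end{equation}
It follows from the assumptions of \cite{tr}. Indeed, those imply that $1-\gamma_2$ is smaller than
\[
	\frac{\gamma_1}{15}\quad(d=1),\qquad
	\frac{3\gamma_1}{62}\quad(d=2),\qquad
	\min\Big\{\frac1{4A},\frac{\gamma_1}{3B}\Big\}\quad(3\le d\le9),\qquad
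	\frac{\gamma_1}{3B}\quad(d\ge10),
\]
and each of these numbers is at most $\beta$ (for $d\ge10$, note that $3B\ge4A$).

The $r$-variation of a complex sequence $(y_n : n\in E)$, where $E\subseteq\NN$, is
\[
	V_r(y_n:n\in E)=\sup_{\substack{n_0<\dots<n_J\\ n_j\in E}}\Big(\sum_{j=1}^J|y_{n_j}-y_{n_{j-1}}|^r\Big)^{1/r}.
\]
A sequence with finite $r$-variation converges, so the following theorems contain the pointwise ergodic theorems
for $\scrA_N$ and $\scrH_N$.
\begin{maintheorem}
	\label{thm:A}
	Assume \eqref{eq:hyp}, and let $\bfP$ be $\bfP_+$ or $\bfP_-$. If $1<s<\infty$, $r>2$ and $f\in L^s(X,\nu)$, then
	\[
		\big\|V_r(\scrA_Nf:N\ge\min\bfP)\big\|_{L^s}\le C_s\frac{r}{r-2}\|f\|_{L^s}.
	\]
\end{maintheorem}
\begin{maintheorem}
	\label{thm:B}
	Under the same assumptions,
	\[
		\big\|V_r(\scrH_Nf:N\in\NN)\big\|_{L^s}\le C_s\frac{r}{r-2}\|f\|_{L^s}.
	\]
\end{maintheorem}
Here and below, constants may depend on $s$, $d$, $h_1$, $h_2$ and $\psi$, but never on $r$, $f$ or the
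coefficients of a polynomial.

Like \cite{tr}, we start from the known inequalities for the full set of primes. With
$\vartheta(N)=\sum_{p\in\PP_N}\log p$, let
\[
	\sfM_Nf=\frac1{\vartheta(N)}\sum_{p\in\PP_N}(\log p)\,T^{P(p)}f,
	\qquad
	\sfH_Nf=\sum_{p\in\PP_N}\frac{\log p}{p}\big(T^{P(p)}f-T^{P(-p)}f\big).
\]
By \cite[Theorem C]{tr1}, for $1<s<\infty$ and $r>2$,
\begin{equation}
	\label{eq:primes}
	\big\|V_r(\sfM_Nf:N\ge2)\big\|_{L^s}+\big\|V_r(\sfH_Nf:N\in\NN)\big\|_{L^s}\lesssim\frac{r}{r-2}\|f\|_{L^s},
\end{equation}
uniformly in the coefficients of $P$. We also quote the derivative tests of van der Corput and Heath-Brown and a
calculus lemma of Mirek, all of which are quoted in \cite{tr} as well. The remaining tools are textbook ones, and
no result of \cite{tr} is used.

We keep Mirek's plan of comparing $\bfP$ with $\PP$, and the classical route to the necessary exponential sum through
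the sawtooth function and Vaughan's identity (see \cite{hb, gk}). The proof becomes simpler for two reasons.

First, in Section \ref{sec:exp} we fix the saving $M=N^\beta$ in advance and let it dictate the length of the blocks
to which the Cauchy--Schwarz inequality is applied. Localizing in this way is the familiar Weyl--van der Corput
device. With our choice of length, the sizes of all the relevant phases fall into one window, in which the
derivative test saves $M^2$. A single estimate then handles the linear and the bilinear sums in every degree. It
replaces the separate bounds and the four optimizations of \cite{tr}.

Second, in Section \ref{sec:var} we do not split variations into long and short ones. The exponential sum estimate
tolerates an extra linear phase, so completing the sum yields a maximal inequality with a power saving. The
elementary bound $V_2(y)^2\le2V_1(y)\sup|y|$ turns it into a $2$-variational inequality, from which both theorems
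follow by partial summation. As a result, the comparison needs neither the prime number theorem nor the theorem of
Mertens, and it works directly on $X$ without transference.

\section{Exponential sums}
\label{sec:exp}
We write $e(x)=e^{2\pi ix}$, and $u\lessapprox v$ if $u\lesssim_\epsilon N^\epsilon v$ for every $\epsilon>0$.
A sum over an interval runs over the integers in it, or over the primes if the variable is $p$.
\begin{lemma}[{\cite{vdc, hb2}}]
	\label{lem:test}
	Let $J\ge1$ and $Y>0$. Let $G$ be a real function of class $\mathcal{C}^{d+1}$ on an interval $I$ of length at
	most $J$, with $|G^{(d+1)}|\simeq YJ^{-d-1}$ on $I$. Then for every $\epsilon>0$,
	\[
		\Big|\sum_{j\in I}e(G(j))\Big|\lesssim_\epsilon
		J^{1+\epsilon}\Big((YJ^{-d-1})^{\frac1{2A-2}}+J^{-\frac1A}+Y^{-\frac1B}\Big).
	\]
\end{lemma}
For $d\le9$ this is van der Corput's estimate \cite[Satz 4]{vdc}, in the form given in \cite[Lemma 2.2]{ckw}. For
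$d\ge10$ it is \cite[Theorem 1]{hb2}, where the first exponent is $1/A$. We may lower that exponent because the
lemma is trivial when $Y>J^{d+1}$.

Next we record the behaviour of the phases. By \cite[Lemma 2.20]{m},\footnote{That lemma assumes $h''>0$ near
infinity. This holds in $\calR_c$, since $x^2h''/h=(c+\eta)(c-1+\eta)+x\eta'$.} each derivative of $\varphi_i$ is
nonzero for large $x$, with $\varphi_i''<0$, and
\begin{equation}
	\label{eq:reg}
	\lim_{x\to\infty}\frac{x\varphi_i^{(k+1)}(x)}{\varphi_i^{(k)}(x)}=\gamma_i-k,\qquad k\ge0.
\end{equation}
Integrating the logarithmic derivative gives $|\varphi_i^{(k)}(x)|=x^{\gamma_i-k+o(1)}$. Hence, by \eqref{eq:psi},
$\psi(x)=x^{\gamma_2-1+o(1)}$, the function $\psi$ decreases on some half-line $[n_0,\infty)$ with $n_0\ge2$, and
$\psi^{(k)}=o(|\varphi_1^{(k)}|)$ for $k\le d+2$. Now let
\[
	\phi\in\{\pm\varphi_1,\ \pm\varphi_1-\psi\},\qquad g(x)=x^{d+1}\phi^{(d+1)}(x).
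\]
Then $xg'(x)/g(x)\to\gamma_1$ by \eqref{eq:reg}, and so for large $N$,
\begin{equation}
	\label{eq:g}
	|g(x)|\simeq N|g'(x)|\simeq|g(N)|=N^{\gamma_1+o(1)},\qquad x\in[N,2N].
\end{equation}

In the next two statements $N$ is large, $M=N^\beta$, and
\[
	F=Q+m\phi,
\]
where $Q$ is any real polynomial of degree at most $d$ and $1\le|m|\le M$. All bounds are uniform in $Q$ and $m$.
By the definition of $\beta$,
\begin{equation}
	\label{eq:M}
	M^{14}\le N,\qquad M^{4A}\le N,\qquad M^{2B+2}\le N^{\gamma_1}.
\end{equation}

\begin{proposition}
	\label{prop:corr}
	Let $1\le K\le\sqrt{2N}$, and put
	\[
		J=N/K,\qquad q=\max\big\{1,KM^{2B}N^{-\gamma_1}\big\}.
	\]
	Let $k,l\in[K,2K)$, and let $I$ be an interval with $kI,\,lI\subseteq[N,2N]$. Then
	\[
		\Big|\sum_{j\in I}e(G(j))\Big|\lessapprox JM^{-2}
	\]
	in each of the following cases:
	\begin{enumerate}
		\item[(i)] $G(t)=F(kt)$ and $K\le M^2$;
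		\item[(ii)] $G(t)=F(kt)-F(lt)$ and $q\le|k-l|\le qM^2$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	Let $\Delta=K$ in case (i) and $\Delta=|k-l|$ in case (ii). In case (i) we have $q=1$ by \eqref{eq:M}, so
	$q\le\Delta\le qM^2$ in both cases. The interval $I$ has length at most $J$, and $t\simeq J$ on $I$. The
	derivative of order $d+1$ of $F(kt)$ is $mt^{-d-1}g(kt)$. Thus \eqref{eq:g}, together with the mean value
	theorem in case (ii), gives
	\[
		|G^{(d+1)}(t)|\simeq YJ^{-d-1},\qquad\text{where}\qquad Y=|m\,g(N)|\,\Delta/K.
	\]
	By the choice of $q$,
	\[
		M^{2B}\lessapprox Y\lessapprox M^3\max\{J,M^{2B}\}.
	\]
	Also $J\gtrsim\sqrt N\ge M^{2A}$. Hence the last two terms in the bracket of Lemma \ref{lem:test} are
	$\lessapprox M^{-2}$. So is the first one, provided that
	\[
		M^{4A-1}\cdot\max\{J,M^{2B}\}\lesssim J^{d+1}.
	\]
	This follows from \eqref{eq:M}. Both factors are at most $N\lesssim J^2$, which suffices for $d\ge3$. For
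	$d=1,2$ we have $B=A$, so the second factor is $\calO(J)$, while the first is $M^7\lesssim J$ or
	$M^{15}\lesssim J^2$, respectively.
\end{proof}

\begin{theorem}
	\label{thm:vaughan}
	For every interval $I\subseteq[N,2N]$,
	\[
		\Big|\sum_{p\in I}e(F(p))\log p\Big|\lessapprox N/M.
	\]
\end{theorem}
\begin{proof}
	Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions. Higher prime powers contribute
	$\lessapprox\sqrt N$, so we may consider $\sum_{n\in I}\Lambda(n)e(F(n))$ instead. Take $U=2M^2$, so that
	$U^3<N$, and let $\mu_U=\mu\ind_{[1,U]}$ and $\Lambda_U=\Lambda\ind_{[1,U]}$. On the integers greater than $U$
	we have Vaughan's identity \cite{vau},
	\[
		\Lambda=\mu_U*\log\ -\ (\mu_U*\Lambda_U)*1\ +\ (\Lambda-\Lambda_U)*\big((\mu-\mu_U)*1\big),
	\]
	where $*$ is Dirichlet convolution. In each of the three convolutions, call the smaller variable $k$ and the
	larger one $j$, and split the range of $k$ dyadically. Up to signs, this produces $\calO(\log N)$ sums
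	\[
		\Sigma=\sum_{K\le k<2K}u(k)\sum_{j\in I_k}v(j)\,e(F(jk)),\qquad 1\le K\le\sqrt{2N}.
	\]
	Here $u$ and $v$ are the two factors of one convolution, in either order, and $I_k$ is the interval defined by
	$jk\in I$ and either $j\ge k$ or $j>k$. The divisor bound gives $|u(k)|,|v(j)|\lessapprox1$. Let $J$ and $q$ be
	as in Proposition \ref{prop:corr}.

	Suppose that $K\le M^2$. Then $k<U$ and $j>U^2$. Both factors of the third convolution vanish at $k$, and both
	$\mu_U$ and $\mu_U*\Lambda_U$ vanish at $j$. Therefore $\Sigma=0$ unless $v=1$ or $v=\log$. In those cases
	Proposition \ref{prop:corr}(i) and partial summation give $|\Sigma|\lessapprox KJM^{-2}=NM^{-2}$.

	Suppose that $K>M^2$. Then $L=qM^2$ is at most $K$ by \eqref{eq:M}, so we can cut $[K,2K)$ into $\calO(K/L)$
	intervals $E$ of length at most $L$. Let $\Sigma_E$ be the part of $\Sigma$ with $k\in E$. Since $j\le2J$
	throughout, the Cauchy--Schwarz inequality in $j$ gives
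	\[
		|\Sigma_E|^2\lessapprox J\sum_{k,l\in E}\Big|\sum_{j\in I_k\cap I_l}e\big(F(jk)-F(jl)\big)\Big|.
	\]
	There are $\calO(Lq)=\calO(L^2M^{-2})$ pairs with $|k-l|<q$, and for them the inner sum is trivially $\calO(J)$.
	For the other pairs it is $\lessapprox JM^{-2}$ by Proposition \ref{prop:corr}(ii). Thus
	$|\Sigma_E|\lessapprox JL/M$, and summing over $E$ we get $|\Sigma|\lessapprox JK/M=N/M$.
\end{proof}

We can now compare $\bfP=\bfP_\pm$ with $\PP$. The weights $w_n=\omega(\max\{n,n_0\})$ are positive and
non-decreasing. Set
\[
	a_n=w_n\ind_{\bfP}(n)-(\log n)\ind_{\PP}(n).
\]
\begin{theorem}
	\label{thm:comp}
	Let $0<\delta<\beta-(1-\gamma_2)$. For all $N\in\NN$ and all real polynomials $Q$ of degree at most $d$,
	\[
		\Big|\sum_{n=1}^Na_ne(Q(n))\Big|\lesssim_\delta N^{1-\delta}.
	\]
\end{theorem}
\begin{proof}
	By dyadic decomposition, it suffices to prove this bound for the sum over an interval $I\subseteq[N,2N]$ with
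	$N$ large. Let $\Phi(x)=\{x\}-\frac12$. For $0<y<1$, the indicator of the condition $\{x\}<y$ equals
	$\lfloor x\rfloor-\lfloor x-y\rfloor=y+\Phi(x-y)-\Phi(x)$. Hence for primes $p\ge n_0$,
	\begin{equation}
		\label{eq:saw}
		a_p=\frac{\log p}{\psi(p)}\Big(\Phi\big(\pm\varphi_1(p)-\psi(p)\big)-\Phi\big(\pm\varphi_1(p)\big)\Big).
	\end{equation}
	By Vaaler's theorem \cite{va} (see also \cite[Theorem A.6]{gk}), there are real trigonometric polynomials
	$\Phi_-\le\Phi\le\Phi_+$ of degree at most $M$ whose constant terms are $\calO(1/M)$ and whose $m$th
	coefficients are $\calO(1/|m|)$ for $m\ne0$. For each of the four functions $\phi$ we obtain
	\[
		\Big|\sum_{p\in I}\Phi(\phi(p))e(Q(p))\log p\Big|
		\le\Big|\sum_{p\in I}\Phi_-(\phi(p))e(Q(p))\log p\Big|+\sum_{p\in I}(\Phi_+-\Phi_-)(\phi(p))\log p
		\lessapprox N/M.
	\]
	In the last step we bounded the constant terms trivially and applied Theorem \ref{thm:vaughan}, with the
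	polynomials $Q$ and $0$, to all the others. On $[N,2N]$ the function $1/\psi$ is monotone and
	$\lessapprox N^{1-\gamma_2}$. So \eqref{eq:saw} and partial summation give
	\[
		\Big|\sum_{n\in I}a_ne(Q(n))\Big|\lessapprox N^{1+(1-\gamma_2)-\beta}.\qedhere
	\]
\end{proof}
Fix such a $\delta$. Taking $Q=0$ and using Chebyshev's estimate $\vartheta(N)\simeq N$, we see that $\bfP$ is
infinite and that
\begin{equation}
	\label{eq:mass}
	\Psi_N:=\sum_{p\in\bfP_N}w_p\simeq N\quad\text{for } N\ge\min\bfP,
	\qquad\text{and}\qquad
	\sum_{n=1}^N|a_n|\le\Psi_N+\vartheta(N)\lesssim N.
\end{equation}

\section{Variational estimates}
\label{sec:var}
It is convenient to use the norm $\calV_r(y)=\sup_n|y_n|+V_r(y)$. It is non-increasing in $r$ and satisfies
$\calV_r(yz)\le\calV_r(y)\calV_r(z)$. Moreover, $\calV_r(y)$ is at most the sum of the norms of the restrictions of
$y$ to the closed intervals $[2^i,2^{i+1}]$. Define
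\[
	D_Nf=\sum_{n=1}^Na_nT^{P(n)}f,
	\qquad
	\calS f=\sum_{i\ge0}2^{-i}\,\calV_2\big(D_nf:1\le n\le2^{i+1}\big).
\]
If $(W_N:N\ge N_0)$ is non-decreasing and $W_N\gtrsim N$, then the restriction of $1/W_N$ to $[2^i,2^{i+1}]$ has
$\calV_2$-norm $\calO(2^{-i})$. Hence, pointwise on $X$,
\begin{equation}
	\label{eq:quot}
	\calV_2\big(W_N^{-1}D_Nf:N\ge N_0\big)\lesssim\calS f.
\end{equation}
Both theorems rest on the following estimate.
\begin{proposition}
	\label{prop:S}
	For $1<s<\infty$ we have $\|\calS f\|_{L^s}\lesssim\|f\|_{L^s}$.
\end{proposition}
\begin{proof}
	For real $\alpha$ let $D_N^\alpha=\sum_{n=1}^Na_ne(\alpha n)T^{P(n)}$. By the spectral theorem and Theorem
	\ref{thm:comp},
	\[
		\|D_N^\alpha\|_{L^2\to L^2}\le\sup_{\xi\in[0,1]}\Big|\sum_{n=1}^Na_ne\big(\xi P(n)+\alpha n\big)\Big|
		\lesssim N^{1-\delta}.
	\]
	On $L^1$ and $L^\infty$ the norm of $D_N^\alpha$ is $\calO(N)$ by \eqref{eq:mass}. By the Riesz--Thorin theorem,
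	its norm on $L^s$ is $\calO(N^{1-\delta_s})$ for some $\delta_s>0$, uniformly in $\alpha$.

	We now complete the sum. For $1\le n\le N$,
	\[
		D_nf=\int_{-1/2}^{1/2}\Big(\sum_{j=1}^ne(-\alpha j)\Big)D_N^\alpha f\ud\alpha,
	\]
	and the geometric sum has modulus at most $\min\{N,1/|\alpha|\}$. Therefore, by Minkowski's inequality,
	\[
		\Big\|\max_{n\le N}|D_nf|\Big\|_{L^s}\lesssim N^{1-\delta_s}\log(2N)\,\|f\|_{L^s}.
	\]
	On the other hand, $V_1(D_nf:n\le N)\le\sum_{n\le N}|a_n|\,|T^{P(n)}f|$, which has $L^s$-norm
	$\calO(N\|f\|_{L^s})$ by \eqref{eq:mass}. Since $V_2(y)^2\le2V_1(y)\sup|y|$ for every sequence $y$, the
	Cauchy--Schwarz inequality yields
	\[
		\big\|\calV_2(D_nf:1\le n\le N)\big\|_{L^s}\lessapprox N^{1-\delta_s/2}\|f\|_{L^s}.
	\]
	It remains to divide by $N$ and sum over the powers of two.
\end{proof}

\subsection{Averaging operators}
\begin{proof}[Proof of Theorem \ref{thm:A}]
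	All sequences in this proof are indexed by $N\ge N_0=\min\bfP$. Consider first the weighted averages
	$\scrM_Nf=\Psi_N^{-1}\sum_{p\in\bfP_N}w_pT^{P(p)}f$. By the definition of $a_n$,
	\[
		\scrM_Nf=(1-\rho_N)\,\sfM_Nf+\Psi_N^{-1}D_Nf,\qquad\text{where}\qquad
		\rho_N=\Psi_N^{-1}\sum_{n=1}^Na_n.
	\]
	By \eqref{eq:mass}, the inequality \eqref{eq:quot} holds with $W_N=\Psi_N$. Applying it and Proposition
	\ref{prop:S} to the function $1$ on a one-point space, we find that $\calV_2(\rho_N)\lesssim1$. Consequently,
	\[
		V_r(\scrM_Nf)\lesssim\calV_r(\sfM_Nf)+\calS f\lesssim|\sfM_{N_0}f|+V_r(\sfM_Nf)+\calS f.
	\]
	By \eqref{eq:primes} and Proposition \ref{prop:S}, the right-hand side has $L^s$-norm
	$\calO\big(\frac{r}{r-2}\|f\|_{L^s}\big)$.

	To remove the weights we show that $V_r(\scrA_Nf)\le V_r(\scrM_Nf)$. This is the convexity principle of
	\cite[Proposition 5.2]{mtz}, and we include the argument. Let $b_n=(w_n^{-1}-w_{n+1}^{-1})\Psi_n\ge0$. By
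	partial summation,
	\[
		|\bfP_N|\,\scrA_Nf=\sum_{N_0\le n<N}b_n\,\scrM_nf+w_N^{-1}\Psi_N\,\scrM_Nf,
	\]
	and the case $f=1$ shows that the coefficients on the right add up to $|\bfP_N|$. For $u>0$ let $n(u)$ be the
	least $n\ge N_0$ with $b_{N_0}+\dots+b_n\ge u$, or $\infty$ if there is none. The last identity then reads
	\[
		\scrA_Nf=\int_0^1\scrM_{\min\{N,\,n(t|\bfP_N|)\}}f\ud t.
	\]
	For each $t$ the index is non-decreasing in $N$, so the integrand has $r$-variation at most $V_r(\scrM_Nf)$. By
	Minkowski's inequality, so does the integral.
\end{proof}

\subsection{Variational Hilbert transform}
\begin{proof}[Proof of Theorem \ref{thm:B}]
	Replacing $\omega(p)$ by $w_p$ in $\scrH_N$ affects only the terms with $p<n_0$, so it changes
	$\|V_r(\scrH_Nf)\|_{L^s}$ by $\calO(\|f\|_{L^s})$. After this replacement, $\scrH_Nf-\sfH_Nf$ is the difference
	between
	\[
		\sum_{n=1}^N\frac{a_n}{n}T^{P(n)}f=\frac{D_Nf}{N}+\sum_{n=1}^{N-1}\frac{D_nf}{n(n+1)}
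	\]
	and the same expression for the polynomial $P(-x)$. The first term on the right has $2$-variation
	$\calO(\calS f)$ by \eqref{eq:quot}. The second has $1$-variation at most
	$\sum_{n\ge1}n^{-2}|D_nf|\le\calS f$. Proposition \ref{prop:S}, applied to both polynomials, now gives
	\[
		\big\|V_2(\scrH_Nf-\sfH_Nf:N\in\NN)\big\|_{L^s}\lesssim\|f\|_{L^s}.
	\]
	Since $V_r\le V_2$, the theorem follows from \eqref{eq:primes}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag}
Y.~Akbal and A.M. G\"ulo\u{g}lu, \emph{Waring--Goldbach problem with Piatetski-Shapiro primes},
arXiv:1607.08745, 2016.

\bibitem{bf}
A.~Balog and J.~Friedlander, \emph{A hybrid of theorems of Vinogradov and Piatetski-Shapiro}, Pacific J. Math.
\textbf{156} (1992), 45--62.

\bibitem{bou}
J.~Bourgain, \emph{An approach to pointwise ergodic theorems}, Geometric Aspects of Functional Analysis, Springer,
1988, pp.~204--223.

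\bibitem{ckw}
T.H. Chan, A.~Kumchev, and M.~Wierdl, \emph{Additive bases arising from functions in a Hardy field}, Acta Math.
Hungar. \textbf{129} (2010), 263--276; arXiv:0902.4895.

\bibitem{gk}
S.W. Graham and G.~Kolesnik, \emph{Van der Corput's method of exponential sums}, London Math. Soc. Lecture Note
Ser., vol. 126, Cambridge University Press, 1991.

\bibitem{hb}
D.R. Heath-Brown, \emph{The Pjateckii--Shapiro prime number theorem}, J. Number Theory \textbf{16} (1983),
242--266.

\bibitem{hb2}
D.R. Heath-Brown, \emph{A new $k$-th derivative estimate for exponential sums via Vinogradov's mean value}, Tr. Mat.
Inst. Steklova \textbf{296} (2017), 95--110.

\bibitem{m}
M.~Mirek, \emph{$\ell^p(\mathbb{Z})$-boundedness of discrete maximal functions along thin subsets of primes and
pointwise ergodic theorems}, Math. Z. \textbf{279} (2015), 27--59; arXiv:1401.1361.

\bibitem{mtz}
M.~Mirek, B.~Trojan, and P.~Zorin-Kranich, \emph{Variational estimates for averages and truncated singular integrals
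along the prime numbers}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5403--5423.

\bibitem{mo}
H.~Mousavi, \emph{Polynomial configurations and pointwise averages along Piatetski--Shapiro primes},
arXiv:2611.04575, 2026.

\bibitem{na}
R.~Nair, \emph{On polynomials in primes and J. Bourgain's circle method approach to ergodic theorems}, Ergodic
Theory Dynam. Systems \textbf{11} (1991), 485--499.

\bibitem{tr1}
B.~Trojan, \emph{Variational estimates for discrete operators modeled on multi-dimensional polynomial subsets of
primes}, Math. Ann. \textbf{374} (2019), 597--652; arXiv:1803.05406.

\bibitem{tr}
B.~Trojan, \emph{Variational estimates for operators over some thin subsets of primes}, arXiv:1803.05692, 2018
(also listed as \emph{Pointwise ergodic theorems for some thin subsets of primes}).

\bibitem{va}
J.D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985),
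183--216.

\bibitem{vdc}
J.G. van der Corput, \emph{Neue zahlentheoretische Absch\"atzungen II}, Math. Z. \textbf{29} (1929), 397--426.

\bibitem{vau}
R.C. Vaughan, \emph{Sommes trigonom\'etriques sur les nombres premiers}, C. R. Acad. Sci. Paris \textbf{285} (1977),
981--983.

\bibitem{wrl}
M.~Wierdl, \emph{Pointwise ergodic theorem along the prime numbers}, Israel J. Math. \textbf{64} (1988), 315--336.

\bibitem{zk}
P.~Zorin-Kranich, \emph{Variation estimates for averages along primes and polynomials}, J. Funct. Anal.
\textbf{268} (2015), 210--238.

\end{thebibliography}

\end{document}
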